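\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}
\newcommand{\bq}{\mathbf q}
\newcommand{\bt}{\mathbf t}
\newcommand{\bl}{\mathbf l}
\newcommand{\s}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\cq}{\hfill$\square$\medskip}

\title{A sharp rate for the sphericity of random planar quadrangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scaling limits of random quadrangulations are spheres because small loops cannot cut off large regions. We make this quantitative. In a uniform quadrangulation with $n$ faces, the largest region cut off by a loop of diameter $\ell$ has diameter of order $n^{1/6}\ell^{1/3}$, from the lattice scale up to $\ell=n^{1/4}$. In the Brownian sphere the corresponding modulus has exponent $1/3$ and obeys an exact integral test. We also determine the order of the isoperimetric profile and of the Cheeger constant.
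\end{abstract}

\section{Introduction}

Le Gall \& Paulin \cite{LGP} proved that scaling limits of uniform random quadrangulations are homeomorphic to the $2$-sphere. Miermont \cite{Mi08} derived this from Whyburn's theorem on $1$-regular convergence, by showing that a loop of diameter $o(n^{1/4})$ always has a side of diameter $o(n^{1/4})$. Neither argument gives a rate. The limit is now known to be unique \cite{LG13,Mi13} and is called the Brownian sphere. Its quasisymmetric geometry is studied in \cite{Tr,MT1,MT2}.

Several quantitative results on short loops have been obtained since. Bouttier \& Guitter \cite{BG} computed the law of the shortest loop through a typical vertex that separates two others. Le Gall \& Leh\'ericy \cite{LGL} studied cycles around the root of the uniform infinite quadrangulation, and Riera \cite{Ri} obtained sharp results for cycles around the root of the Brownian plane. These works concern typical points, while sphericity requires control at all points at once. To our knowledge, the best bound of the latter kind is due to Leh\'ericy \cite{Le}: for every $\nu>0$, with high probability, every set $F$ of at most $n/2$ faces satisfies $|F|\le n^{2/3+\nu}|\partial F|^{4/3}$. He conjectured that this is optimal at all scales. Because of the factor $n^\nu$, the bound gives no information on the scaling limit.

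The purpose of this paper is to find the exact rate. If $X$ is a geodesic metric space homeomorphic to $\mathbb S^2$, set
$$\omega_X(\delta)=\sup_\gamma\,\min(\diam D_\gamma,\diam D'_\gamma),$$
where $\gamma$ ranges over Jordan curves of diameter at most $\delta$, and $D_\gamma,D'_\gamma$ are the two sides of $\gamma$. Let $\bq_n$ be a uniform rooted quadrangulation with $n$ faces. Let $\s_n$ be the surface built from it in \cite[Section 3.1]{Mi08}. This is a geodesic space homeomorphic to $\mathbb S^2$, in which the vertex set of $\bq_n$, with its graph distance, is a $3$-dense subspace. Write $\omega_n=\omega_{\s_n}$.

The letters $c,C$ denote positive absolute constants that may change from line to line, and $\asymp$ means equality up to such constants. For random variables, $X_n\approx a_n$ means that
$\lim_{\lambda\to\infty}\limsup_{n}\PP(X_n/a_n\notin[1/\lambda,\lambda])=0$.

\begin{thm}\label{T1}
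There is a constant $C$ such that, for every $n$,
\begin{align}
\PP(\omega_n(\ell)\ge r)&\le C\,\frac{n\ell^2}{r^6}&&\text{if }\ell\ge1,\ r>0,\label{up}\\
\PP(\omega_n(\ell)\ge r)&\ge \Big(1+C\,\frac{r^6}{n\ell^2}\Big)^{-1}&&\text{if }C\le\ell\le r\le n^{1/4}/C.\label{low}
\end{align}
Moreover, $\omega_n(\ell)\approx n^{1/6}\ell^{1/3}$ uniformly in $C\le\ell\le n^{1/4}$, and
$$\sup_{\ell\ge1}\ \ell^{-1/3}\omega_n(\ell)\approx(n\log n)^{1/6}.$$
\end{thm}

\begin{thm}\label{T2}
Let $\s$ be the limit in distribution of $n^{-1/4}\s_n$. Almost surely, $\log\omega_\s(\delta)/\log\delta\to1/3$ as $\delta\to0$. If $\varphi:(0,1]\to[1,\infty)$ is nonincreasing, then almost surely
$$\limsup_{\delta\to0}\frac{\omega_\s(\delta)}{\delta^{1/3}\varphi(\delta)}=
\begin{cases}0&\text{if }\int_0^1\frac{d\delta}{\delta\,\varphi(\delta)^6}<\infty,\\ \infty&\text{otherwise.}\end{cases}$$
\end{thm}

For a set $F$ of faces of $\bq_n$, let $\partial F$ be the set of edges with a face of $F$ on exactly one side. Put $I_n(\ell)=\max\{|F|:|F|\le n/2,\ |\partial F|\le\ell\}$.

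\begin{thm}\label{T3}
We have $I_n(\ell)\approx n^{2/3}\ell^{4/3}$ uniformly in $2\le\ell\le n^{1/4}$, and
$$\min_{0<|F|\le n/2}\frac{|\partial F|^{4/3}}{|F|}\approx(n\log n)^{-2/3},\qquad
\min_{0<|F|\le n/2}\frac{|\partial F|}{|F|}\approx n^{-3/4}.$$
\end{thm}

\noindent\textbf{Remarks.}

\noindent$\bullet$ The bound \eqref{up} implies the key Lemma 1 of \cite{Mi08}, and hence sphericity; see Section \ref{S5}. Its proof uses no continuum object.

\medskip
\noindent$\bullet$ Theorem \ref{T3} removes the factor $n^\nu$ from the inequality of \cite{Le} and from the resulting bound on the Cheeger constant. It shows that the exponents there are optimal for all volumes between $n^{2/3}$ and $n$, as conjectured, and that a logarithm appears when all scales are considered together. The size $n^{2/3}$ at $\ell=2$ is familiar from block decompositions \cite{BFSS}. In physics, the regions cut off by short loops are called baby universes \cite{JM}.

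\medskip
\noindent$\bullet$ If a homeomorphism from the round sphere to $\s$ is $\alpha$-H\"older and its inverse is $\alpha'$-H\"older, then $\omega_\s(\delta)=O(\delta^{\alpha\alpha'})$. Theorem \ref{T2} with $\varphi=1$ shows that almost surely every such homeomorphism has $\alpha\alpha'<1/3$.

\medskip
\noindent$\bullet$ We obtain orders of magnitude only, and do not prove that $\delta^{-1/3}\omega_\s(\delta)$ converges in law.

\bigskip
We take for granted the standard bijections with labeled trees, one moment bound for their labels, and the generating function of \cite{BDG03}. These are recalled in Section \ref{S3}. The idea of using volumes of balls to exclude pinch points goes back to Le Gall \cite{LG07}, and the resampling of holes is a form of the usual spatial Markov property \cite{Cu}.

\section{Gromov-Hausdorff convergence and separation}

Let $X$ be either a compact geodesic space, or the vertex set of a finite connected graph with a multiple of the graph distance. In the second case, paths are edge paths. Balls $B(x,\delta)$ are closed. Define
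$$\beta_X(\delta)=\sup\big\{d(x,y)\wedge d(x,z):\text{ every path from $y$ to $z$ meets }B(x,\delta)\big\},$$
the supremum being over $x,y,z\in X$. This quantity is comparable to $\omega_X$, and it passes easily to limits. A similar modulus is used in \cite{MS} for measurability purposes.

\begin{lmm}\label{metric}
{\rm(i)} Suppose that there is a correspondence of distortion at most $\eps$ between $X$ and $X'$, and that edges, if any, have length at most $\eps$. Then $\beta_X(\delta)\le\beta_{X'}(\delta+3\eps)+\eps$.

{\rm(ii)} If $X$ is a geodesic space homeomorphic to $\mathbb S^2$, then $\omega_X(\delta)\le2\beta_X(\delta)$ and $\omega_X(4\delta)\ge\beta_X(\delta)-2\delta$.
\end{lmm}

\proof (i) Let $x',y',z'$ correspond to $x,y,z$. Suppose that a path from $y'$ to $z'$ avoids $B(x',\delta+3\eps)$. Cut it into steps of size at most $\eps$ and take corresponding points in $X$. They form a chain from $y$ to $z$, with steps at most $2\eps$, outside $B(x,\delta+2\eps)$. Joining them by geodesics gives a path that avoids $B(x,\delta)$. The claim follows.

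(ii) For the first bound, take $x$ on the curve and $y,z$ on its two sides, almost as far from $x$ as possible. For the second, let $B(x,\delta)$ separate two points $y,z\notin B(x,2\delta)$. When a compact subset of the sphere separates two points, each of its neighborhoods contains a Jordan curve that separates them. We thus find such a curve in $B(x,2\delta)$. Its sides have diameters at least $d(x,y)-2\delta$ and $d(x,z)-2\delta$. \cq

Write $\beta_n$ for $\beta_X$ when $X$ is the graph $\bq_n$. Lemma \ref{metric} with $\eps=6$ gives
\begin{equation}\label{ob}
\omega_n(\ell)\le2\beta_n(\ell+18)+12,\qquad \omega_n(4\ell+72)\ge\beta_n(\ell)-2\ell-42 .
\end{equation}

\section{Quadrangulations}\label{S3}

\subsection{Encoding by labeled trees}

A labeled tree $\bt$ is a rooted plane tree with integer labels $\bl$ on its vertices, which differ by at most $1$ along each edge. We write $|\bt|$ for its number of edges, and $\bt>0$ if all labels are positive. Giving mass $\frac12 12^{-|\bt|}$ to each labeled tree with root label $j$ defines a probability measure $P_j$, with expectation $E_j$. For $k\ge1$ we have $\pi_k:=P_j(|\bt|=k)=c\,k^{-3/2}(1+O(1/k))$.

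Let $T_k$ be a uniform labeled tree with $k$ edges and root label $0$, and let $L_0,\dots,L_{2k}$ be its labels in contour order. The bound $\EE|L_i-L_j|^8\le C|i-j|^2$ (see \cite[Section 4]{LGM}) and Kolmogorov's chaining argument give
\begin{equation}\label{mom}
\EE\max_{i\le u}|L_i|^8\le Cu^2,\qquad 1\le u\le2k .
\end{equation}

Schaeffer's bijection \cite{CS} constructs $\bq_n$, together with a uniform vertex $x$, from $T_n$ and a fair sign. Shift the labels so that their minimum is $1$ and add a vertex $x$ with label $0$. Join each corner to its successor, which is the next corner in cyclic contour order whose label is smaller by one, or $x$ if there is none. Labels are then distances to $x$, and the root edge is the one drawn from the root corner. Two neighbors in the tree are adjacent in the map, or they have the same label and a common neighbor. In particular,
\begin{equation}\label{nb}
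\text{tree neighbors with labels $>j+1$ are joined by a path with labels $>j$.}
\end{equation}

We also need the version with a boundary \cite{BDG04,Be}. Let $H$ be a planar map with $k$ faces of degree $4$ and an outer face of degree $2p\ge2$, rooted on the outer face. The boundary $\partial H$ need not be simple. The map has $k+p+1$ vertices. Pairs $(H,o)$, with $o$ a vertex, are in bijection with pairs formed by one of $\binom{2p}p$ bridges and a forest of $p$ labeled trees, with root labels $0$ and $k$ edges in total.

The bridge prescribes a shift of the labels of each tree. The trees are visited in turn, a tree $\tau$ contributing $2|\tau|+1$ corners, and labels never drop by more than one along this cyclic sequence. The successor rule then produces $H$, with labels equal to distances to $o$. When $\partial H$ is followed in the appropriate direction, the roots of the trees are the origins of the $p$ steps along which the label decreases.

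In both constructions, if $u,v$ are the endpoints of an interval of corners with minimal label $m$, then following successors gives
\begin{equation}\label{dist}
d(u,v)\le\bl(u)+\bl(v)-2m+2 .
\end{equation}

\begin{lmm}\label{exit}
Let $\tau$ be the subtree of descendants of a non-root vertex $a$ of $T_n$, or a tree of the forest, with root $a$. If $v\in\tau$ is adjacent in the map to a vertex outside $\tau$, then $\bl(v)\le\bl(a)$ and $d(a,v)\le\bl(a)-\bl(v)+2$. In the forest case, $d_H(v,\partial H)\ge\bl(v)-\bl(a)$ for every $v\in\tau$.
\end{lmm}

\proof The corners of $\tau$ form an interval that begins and ends at $a$. If a corner of this interval has its successor outside, then its label is at most all later labels of the interval. If it is the successor of an outside corner, then its label is at most all earlier ones. Together with \eqref{dist}, this proves the first assertion.

Now let $w\in\tau\cap\partial H$. Following $\partial H$ from $w$ as long as labels increase, we reach the root of a tree. If $\bl(w)>\bl(a)$, this root is not $a$, so the path leaves $\tau$ from a vertex of label larger than $\bl(a)$, which is impossible. Hence every path from $v\in\tau$ to $\partial H$ visits a label at most $\bl(a)$. \cq

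\subsection{Estimates on positive trees}

Let $f_j(s)=E_j[s^{|\bt|};\bt>0]$. Write $s=1-\eps^2$, and define $z=e^{-a}$, with $|z|\le1$, by $\cosh a=(1+2\eps)/(1-\eps)$. The formula of Bouttier, Di Francesco \& Guitter \cite{BDG03} reads
$$f_j(s)=\frac{1-G_j}{1+\eps},\qquad
G_j=\frac{z^j(1-z)(1-z^2)}{(1-z^{j+1})(1-z^{j+2})}=\frac{\sinh\frac a2\,\sinh a}{\sinh\frac{(j+1)a}2\,\sinh\frac{(j+2)a}2}.$$
In particular $P_j(\bt>0)=f(j)$, where $f(u)=1-\frac2{(u+1)(u+2)}$. Decomposing trees at the root gives, for positive integers $u$ and hence identically,
\begin{equation}\label{rec}
1/f(u)=2-\tfrac13\big(f(u-1)+f(u)+f(u+1)\big).
\end{equation}

\begin{lmm}\label{local}
For $j,k\ge1$, we have $P_j(\bt>0,|\bt|=k)\le Cj^4k^{-5/2}$.
\end{lmm}

\proof Since $G_j$ is invariant under $z\mapsto1/z$, the function $g_j(\eps)=(1-G_j)/(1+\eps)$ is rational in $\eps$. It has real coefficients, and its poles lie in $[-2,0)$. We have $a^2=6\eps+O(\eps^2)$, and $1-G_j=f(j)(1+a^2/6+O(a^4))$ for fixed $j$. Thus $g_j'(0)=0$.

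For $|\eps|\le c/j^2$, the hyperbolic form of $G_j$ gives $|g_j-1|\le C/j^2$. By Cauchy's estimates,
\begin{equation}\label{im}
|\operatorname{Im}g_j(it)|\le Cj^4|t|^3
\end{equation}
for real $|t|\le c/(2j^2)$. Suppose next that $\operatorname{Re}\eps\ge0$ and $|\eps|\ge c/(2j^2)$. Then $\operatorname{Re}a\ge c'(|\eps|^{1/2}\wedge1)$, so $|z|^j$ is bounded away from $1$ and $|g_j-1|\le C(|\eps|\wedge1)$. Therefore \eqref{im} holds for all real $t$, and $f_j$ is bounded and holomorphic on $\mathbb C\setminus[1,\infty)$.

Deforming Cauchy's contour onto the cut, we find that for $k\ge2$ the coefficient of $s^k$ is at most
$Cj^4\int_0^\infty t^4(1+t^2)^{-k-1}dt\le Cj^4k^{-5/2}$. The case $k=1$ is trivial. \cq

Combining the lemma with $\pi_k\asymp k^{-3/2}$, we obtain
\begin{gather}
E_j[|\bt|+1;\bt>0]\le Cj^2,\qquad E_j[|\bt|+1;\bt>0,|\bt|\ge k]\le Cj^4k^{-1/2},\label{size}\\
\PP(\max L<j)=\PP(\min L>-j)\le Cj^4/k\quad\text{for the tree }T_k.\label{range}
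\end{gather}

\begin{lmm}\label{reach}
{\rm(i)} Let $j\ge1$ and $r\ge4j$ be integers. The $P_{j+1}$-probability that $\bt>0$, and that some vertex with label at least $r$ has all its ancestors' labels larger than $j$, is at most $Cj^3r^{-6}$.

{\rm(ii)} There is a constant $K$ such that, for all integers $\ell\ge1$ and $r\ge12\ell$, the event
$$\mathcal E(\ell,r)=\{\bt>0,\ \max\bl\ge r,\ r^4/K\le|\bt|\le Kr^4\}$$
satisfies $P_\ell(\mathcal E(\ell,r))\asymp\ell^4r^{-6}$.
\end{lmm}

\proof We decompose trees along an ancestral line, as in \cite{CD}. Fix $j<J$ and weights $w_i\in(0,1]$. Let $u_i$ be the sum of $\prod_{b<m}(w_{i_b}^2/3)$ over paths $i=i_0,\dots,i_m=J$ that have steps in $\{-1,0,1\}$ and stay in $(j,J)$ before time $m$. By the maximum principle, $u$ is the unique solution of
\begin{equation}\label{lin}
u_{i-1}+u_i+u_{i+1}=3u_i/w_i^2\quad(j<i<J),\qquad u_j=0,\quad u_J=1 .
\end{equation}
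Suppose that $w_i$ is the $P_i$-probability of some constraint. Consider trees with a marked vertex of label $J$ whose strict ancestors have labels in $(j,J)$, and such that the trees hanging to the left and right of each strict ancestor satisfy the constraint. Those in which the subtree of the marked vertex belongs to an event $\mathcal A$ have total $P_i$-mass $u_iP_J(\mathcal A)$.

Differentiating \eqref{rec} shows that $f'(i)\asymp(i+1)^{-3}$ solves the recurrence in \eqref{lin} for $w=f$. So does
$$h^{(j)}_i=f'(i)\sum_{m=j}^{i-1}\frac1{f'(m)f'(m+1)},$$
which vanishes at $i=j$. For $w=f$ we thus have $u_i=h^{(j)}_i/h^{(j)}_J$.

(i) Take $J=\lfloor r/2\rfloor\ge2j$ and mark the first ancestor with label $J$. We have $h^{(j)}_{j+1}\le Cj^3$ and $h^{(j)}_J\ge cr^4$, while $P_J(\max\bl\ge r)=1-f(r-J)\le Cr^{-2}$. The bound follows.

(ii) The upper bound comes from Lemma \ref{local}. For the lower bound, take $j=0$ and $J=\lceil2r/3\rceil$. Let $\mathcal A=\{\bt>0,\max\bl\ge r,|\bt|\ge r^4/K\}$. By \eqref{mom}, for $K$ large,
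$$P_J(\mathcal A)\ge f(J)-f(r-J)-C\sum_{k<r^4/K}\pi_k\,k^2r^{-8}\ge cr^{-2},$$
with $c$ independent of $K$. Let the constraint be that all labels lie in $[1,r-1]$. The marked vertex is then determined by the tree, so $P_\ell(\mathcal A)\ge u_\ell P_J(\mathcal A)$. Moreover, $w_i\ge1/2$ and $0\le f(i)-w_i\le Cr^{-2}$ for $0<i<J$.

Put $h_i=h^{(0)}_i\asymp i^4$ and $D_i=u_{i+1}h_i-u_ih_{i+1}$. Then $D_0=0$ and
$$0\le D_i-D_{i-1}=3\big(w_i^{-2}-f(i)^{-2}\big)u_ih_i\le Cr^{-2}u_ih_i .$$
Hence $u_i/h_i$ is nondecreasing, so that $D_i\le Cr^{-2}i^9u_i/h_i$. This gives $u_{i+1}/h_{i+1}\le(1+Ci/r^2)u_i/h_i$, and so $u_\ell\ge ch_\ell/h_J$. We conclude that $P_\ell(\mathcal A)\ge c\ell^4r^{-6}$. By Lemma \ref{local}, trees with $|\bt|>Kr^4$ contribute at most $CK^{-3/2}\ell^4r^{-6}$, which is less than half of this bound when $K$ is large. \cq

\subsection{Holes}\label{holes}

For a set $U$ of vertices of a quadrangulation $\bq$, let $\bq\setminus U$ be the subgraph induced on the other vertices. Fix a vertex $x_*$. A \emph{hole of level $k$} is a connected component $H$ of $\bq\setminus B(x_*,k)$. Two holes are nested or disjoint. Let $N(H)$ be the set of vertices outside $H$ that are adjacent to $H$. They are at distance $k$ from $x_*$, and $d(v,N(H))=d(x_*,v)-k$ for $v\in H$.

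The graph $\bq\setminus H$ is connected, so it lies in a single face of $H$, which we call the outer face. The other faces of $H$ are faces of $\bq$. Thus $H$ is a quadrangulation with a boundary, unless it is a single vertex. Every face of $\bq$ inside the outer face has a vertex outside $H$, so
\begin{equation}\label{depth}
d_H(v,\partial H)\le d(v,N(H))\le d_H(v,\partial H)+2,\qquad v\in H .
\end{equation}

Cutting along the contour of the outer face separates $H$ from its \emph{exterior}, a map with a distinguished simple face of the same degree. Suppose that we glue into this face any other quadrangulation with a boundary $H'$ of the same perimeter. A path from $x_*$ can enter $H'$ only from $N(H)$, so the ball $B(x_*,k)$ is unchanged. Therefore $H'$ is a hole of level $k$ of the new map, with the same exterior. For each hole $\tilde H$ containing $H$, the graph $\bq\setminus\tilde H$ and the set $N(\tilde H)$ are unchanged too.

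Consequently, when $x_*$ is the root vertex of $\bq_n$, a hole selected by a rule that depends only on its exterior is uniform given this exterior, among maps of the appropriate size and perimeter. We encode such a hole by a forest, after choosing $o$ uniformly. Given their sizes, the trees are independent and uniform.

\begin{lmm}\label{intree}
There is an integer $A$ such that, given the sizes, each of the following has probability at least $9/10$, for every tree $\tau$ of the forest and every integer $\ell\ge1$.

{\rm(a)} At least $\frac12\min(|\tau|+1,\ell^4)$ vertices of $\tau$ lie within distance $A\ell$ of its root.

{\rm(b)} If $|\tau|\ge A^4$, some vertex of $\tau$ is at distance at least $|\tau|^{1/4}/A$ from $\partial H$.
\end{lmm}

\proof The first $u=\min(2|\tau|,\ell^4)$ steps of the contour visit at least $u/2+1$ vertices, so (a) follows from \eqref{mom} and \eqref{dist}. Part (b) follows from \eqref{range} and Lemma \ref{exit}. \cq

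\begin{lmm}\label{behind}
Let $x$ be a vertex, $\ell\ge1$ an integer, and $k=d(x_*,x)+\ell$. Let $U$ be a component of $\bq\setminus B(x,\ell)$ that does not contain $x_*$. Every vertex of $U\cap B(x_*,k)$ is joined to $x$ by a path in $B(x_*,k)$ of length at most $3\ell$. If $H$ is a hole of level $k$ that meets $U$, then $H\subset U$, and every vertex of $N(H)$ is joined to $x$ by such a path.
\end{lmm}

\proof A geodesic from $u\in U\cap B(x_*,k)$ to $x_*$ meets $B(x,\ell)$. It does so within $2\ell$ steps, since $B(x,\ell)$ is at distance at least $k-2\ell$ from $x_*$. From there, continue to $x$ inside $B(x,\ell)\subset B(x_*,k)$. For the second assertion, $H$ is connected and avoids $B(x,\ell)$, so $H\subset U$ and $N(H)\subset U\cup B(x,\ell)$. \cq

\section{Proof of Theorem \ref{T1}}

\subsection{The upper bound}

We first show that the ball of radius $\ell$ around a typical vertex separates two regions of size $r$ with probability $O((\ell/r)^6)$. A bottleneck should be surrounded by about $\ell^4$ such vertices, which suggests the bound $n\ell^{-4}(\ell/r)^6$. The difficulty is that some balls have volume much smaller than $\ell^4$, and a bound on the smallest ball would lose a diverging factor. We avoid this by finding the $\ell^4$ vertices inside the hole behind the bottleneck, which can be resampled.

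Call $x$ an \emph{$(\ell,r)$-witness} if there are vertices $y,z$ at distance at least $r$ from $x$ such that every path from $y$ to $z$ meets $B(x,\ell)$.

\begin{lmm}\label{witness}
For integers $\ell\ge1$ and $r\ge8\ell$, a uniform vertex of $\bq_n$ is an $(\ell,r)$-witness with probability at most $C(\ell/r)^6$.
\end{lmm}

\proof Encode $(\bq_n,x)$ by a tree $T$ with minimal label $1$, and suppose that $x$ is a witness. By \eqref{nb}, the tree path from $y$ to $z$ visits a label at most $\ell+1$. Fix $j\in[\ell+1,2\ell]$. Starting from each end of this path, take the first edge that goes from label $j+1$ to label $j$. These two edges cut off disjoint subtrees containing $y$ and $z$, and one of them has at most $n/2-1$ edges. Call it $\bt'$. Let $\bt''$ be the tree on the other side of its edge, so that $|\bt''|=n-1-|\bt'|\ge n/2$. Root both trees at this edge and add $2\ell-j$ to all labels.

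Now $\bt'$ has root label $2\ell+1$ and satisfies the event of Lemma \ref{reach}(i) at level $2\ell$, while $\bt''$ is positive with root label $2\ell$. The pair $(\bt',\bt'')$ determines $j$, through its minimal label. It also determines $T$, up to $2n$ choices of the root corner. There are $\ell$ values of $j$, so Lemmas \ref{local} and \ref{reach}(i) bound the number of trees $T$ by
$$C\,\frac n\ell\,12^n\cdot\ell^3r^{-6}\cdot\ell^4n^{-5/2}.$$
The total number of trees is of order $12^nn^{-3/2}$. \cq

\begin{prp}\label{Pup}
For all $\ell\ge1$ and $r>0$, we have $\PP(\beta_n(\ell)\ge r)\le Cn\ell^2r^{-6}$.
\end{prp}

\proof By \eqref{mom} and \eqref{dist}, $\PP(\diam\bq_n\ge r)\le Cn/r^4$. This settles the case where $r/\ell$ is bounded, so we may assume that $\ell,r$ are integers and that $r/\ell$ is large.

Let $x_*$ be the root vertex. Say that a hole $H$ is \emph{marked} if $N(H)$ has diameter at most $6\ell$ in the graph $\bq_n\setminus H$, and some vertex outside $H$ is at distance at least $r/2$ from $N(H)$. A \emph{pocket} is a marked hole that is maximal for inclusion. Pockets are disjoint. By Section \ref{holes}, whether $H$ is a pocket depends only on its exterior.

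Suppose that $x$ is an $(\ell,r)$-witness, with associated vertices $y,z$. By symmetry, assume that the component $U$ of $y$ in $\bq_n\setminus B(x,\ell)$ does not contain $x_*$. By Lemma \ref{behind}, $y$ lies in a hole $H\subset U$ of level $d(x_*,x)+\ell$, and $N(H)$ is joined to $x$ by paths of length at most $3\ell$ that avoid $H$. Both $y$ and $z$ are at distance at least $r-3\ell\ge r/2$ from $N(H)$, and $z\notin H$. So $H$ is marked. The pocket $\tilde H$ containing it has a smaller or equal level, whence
\begin{equation}\label{deep}
d(y,N(\tilde H))\ge r/2 .
\end{equation}

Encode each pocket that is not a single vertex by a forest, and let $\mathcal N(m)$ be the total number of trees with at least $m$ edges in these forests. We claim that
\begin{equation}\label{count}
\EE\mathcal N(m)\le Cn\ell^2m^{-3/2},\qquad1\le m\le r^4 .
\end{equation}
Since $\mathcal N(m)\le(n+2)/m$, we may assume that $m/\ell^4$ is large. Let $\tau$ be a tree with $|\tau|\ge m$ in a pocket $H$. Given the exterior of $H$ and the sizes of its trees, both conclusions of Lemma \ref{intree} hold with probability at least $4/5$.

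When they do, let $x$ be one of the at least $\ell^4/2$ vertices given by (a), let $y$ be given by (b), and let $z\notin H$ be at distance at least $r/2$ from $N(H)$. By \eqref{depth} and the diameter condition, $N(H)\subset B(x,\ell_1)$ with $\ell_1=(A+8)\ell$. Every path from $y$ to $z$ meets $N(H)$. Also $d(x,z)\ge r/2$ and $d(x,y)\ge m^{1/4}/A-\ell_1$. So $x$ is an $(\ell_1,\lfloor m^{1/4}/(2A)\rfloor)$-witness. Distinct trees are disjoint. Summing over all possible exteriors and applying Lemma \ref{witness}, we get
$$\tfrac25\,\ell^4\,\EE\mathcal N(m)\le C(n+2)\,\ell^6m^{-3/2},$$
which is \eqref{count}.

Finally, suppose that \eqref{deep} holds for some pocket. By \eqref{dist} and \eqref{depth}, and since $o$ is adjacent to a vertex of the forest, some tree has a label that differs from its root label by at least $r/10$. Given the sizes, \eqref{mom} bounds the probability of this for a tree $\tau$ by $C\min(1,|\tau|^2r^{-8})$. Therefore
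$$\PP(\beta_n(\ell)\ge r)\le Cr^{-8}\sum_{m=1}^{r^4}m\,\EE\mathcal N(m)\le Cn\ell^2r^{-6}.$$
\cq

\subsection{The lower bound}

Bottlenecks are created by large subtrees whose labels stay almost above the label of their root. We count these at several scales at once, as this is needed for the logarithmic corrections.

\begin{prp}\label{Plow}
There is a constant $C$ with the following property. Let $(\ell_i,r_i)_{i\ge1}$ be a finite sequence of pairs of positive integers such that
$$12\ell_i\le r_i\le n^{1/4}/C,\qquad r_{i+1}\le r_i/2,\qquad\textstyle\sum_i(\ell_i/r_i)^2\le1 .$$
Put $\mu=\sum_in\ell_i^2r_i^{-6}$ and $\eta=r_1^4/n$. With probability at least $(1+C\eta+C/\mu)^{-1}$, there is an index $i$ for which $\beta_n(\ell_i+1)\ge r_i-\ell_i$ and some set $F$ of faces satisfies
$$|\partial F|\le2\ell_i,\qquad r_i^4/K\le|F|\le Kr_i^4\le n/2 .$$
\end{prp}

\proof For a non-root vertex $a$ of $T_n$, let $\tau_a$ be its subtree of descendants. Let $T^a$ be the tree left after removing $\tau_a$ and the edge from $a$ to its parent. Call $a$ an \emph{$i$-neck} if $\tau_a$, shifted to have root label $\ell_i$, belongs to $\mathcal E(\ell_i,r_i)$, and if two labels of $T^a$ differ by at least $2r_i$.

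Let $a$ be an $i$-neck. There is $y\in\tau_a$ with $\bl(y)-\bl(a)\ge r_i-\ell_i$, and $z\in T^a$ with $|\bl(z)-\bl(a)|\ge r_i$. By Lemma \ref{exit}, every path from $y$ to $z$ meets $B(a,\ell_i+1)$. Hence $\beta_n(\ell_i+1)\ge r_i-\ell_i$.

To construct $F$, let $\Gamma_b$ be the chain of successive successor edges from the $b$-th corner to the pointed vertex. The tree and the map together cut the sphere into $2n$ cells, one for each contour step $b\to b+1$. Modulo $2$, the boundary of this cell consists of a tree edge, $\Gamma_b$ and $\Gamma_{b+1}$. Each face of $\bq_n$ is the union of the two cells along one tree edge. Let $F$ consist of the $|\tau_a|$ faces associated with the edges of $\tau_a$. Summing over the contour of $\tau_a$, we see that $\partial F$ is the symmetric difference of the chains from the first and last corners of $a$. These chains merge within $\ell_i$ steps, so $|\partial F|\le2\ell_i$.

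It remains to show that a neck exists with the stated probability. Let $N_i$ be the number of $i$-necks, and put
$$\theta_i=P_{\ell_i}(\mathcal E(\ell_i,r_i)),\qquad Z=\sum_i\ell_i^{-2}N_i,\qquad M=\sum_in\theta_i\ell_i^{-2}.$$
Lemma \ref{reach}(ii) gives $M\asymp\mu$. Fix a tree $\bt$ with root label $0$ and $k\le n/2$ edges, and let $n'=n-k-1$. A pair $(T_n,a)$ with $\tau_a=\bt$ up to a shift is specified by an arbitrary tree $T^a$ with $n'$ edges, one of $2n'+1$ grafting positions, and one of three label increments. The expected number of such vertices $a$ is therefore
\begin{equation}\label{graft}
(n'+\tfrac12)\,\frac{\pi_{n'}}{\pi_n}\,P_0(\bt)=nP_0(\bt)\Big(1+O\Big(\frac{k+1}n\Big)\Big),
\end{equation}
and $T^a$ is uniform. Using \eqref{range} for the condition on $T^a$, we get $\EE Z\ge(1-C\eta)M$.

For the second moment we drop the condition on $T^a$. Pairs of necks in which neither is an ancestor of the other contribute at most $(1+C\eta)M^2$, by two applications of \eqref{graft}. Now let $a$ be an $i$-neck and $b\in\tau_a$ a $j$-neck. This forces $r_j\le\sqrt K r_i$. The case $a=b$ also forces $r_i\le\sqrt Kr_j$, and its total contribution is at most $CM$.

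If $b\ne a$, remove $\tau_b$ and its parent edge from $\tau_a$. What is left is a positive tree with root label $\ell_i$ and a marked grafting position. By \eqref{graft}, the expected number of such pairs $(a,b)$ is at most
$$Cn\theta_j\,E_{\ell_i}\big[|\bt|+1;\ \bt>0,\ |\bt|\ge r_i^4/K-Kr_j^4-1\big].$$
By \eqref{size}, the last expectation is always at most $C\ell_i^2$. It is at most $C\ell_i^4r_i^{-2}$ once $r_i/r_j$ exceeds a constant, which excludes a bounded number of indices $i$ for each $j$. Dividing by $\ell_i^2\ell_j^2$ and summing gives a contribution of at most $CM(1+\sum_i(\ell_i/r_i)^2)$.

Altogether $\EE Z^2\le(1+C\eta)M^2+CM$, and we conclude from $\PP(Z>0)\ge(\EE Z)^2/\EE Z^2$. \cq

\subsection{Conclusion}\label{S43}

The bound \eqref{up} follows from \eqref{ob} and Proposition \ref{Pup}. On the event of Proposition \ref{Plow}, \eqref{ob} gives
$$\omega_n(4\ell_i+76)\ge r_i-3\ell_i-44 .$$
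Taking the single pair $(\lfloor\ell/8\rfloor,\lceil2r\rceil)$ proves \eqref{low}, because $r^4/n\le r^6/(n\ell^2)$.

Let $C\le\ell\le n^{1/4}$. By \eqref{up}, $\PP(\omega_n(\ell)\ge\lambda n^{1/6}\ell^{1/3})\le C\lambda^{-6}$. Applying \eqref{low} to $r=n^{1/6}\ell^{1/3}/\lambda$, with $\ell\wedge r$ in place of $\ell$, gives $\PP(\omega_n(\ell)<r)\le C\lambda^{-4}$ for large $\lambda$ and $n$. So $\omega_n(\ell)\approx n^{1/6}\ell^{1/3}$ uniformly.

For the supremum over $\ell$, the upper bound follows by summing \eqref{up} over the $O(\log n)$ powers of $2$ below $2n^{1/4}$. For larger $\ell$ we bound $\omega_n(\ell)$ by $\diam\s_n$, which is $O(n^{1/4})$ in probability. For the lower bound, use Proposition \ref{Plow} with
\begin{equation}\label{family}
r_i\text{ the powers of $2$ in }[n^{1/5},n^{2/9}],\qquad\ell_i=\big\lceil\lambda^3r_i^3(n\log n)^{-1/2}\big\rceil .
\end{equation}
For large $n$ the hypotheses hold, $\mu\ge c\lambda^6$ and $\eta=o(1)$. With probability at least $1-C\lambda^{-6}-o(1)$, the supremum is thus at least $c\lambda^{-1}(n\log n)^{1/6}$. \cq

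\section{Proof of Theorem \ref{T2}}\label{S5}

By Skorokhod's theorem, assume that $n^{-1/4}\bq_n\to\s$ almost surely. Put $b_n(\delta)=n^{-1/4}\beta_n(\delta n^{1/4})$. Lemma \ref{metric}(i) gives
\begin{equation}\label{lim}
\beta_\s(\delta)\le\liminf_nb_n(2\delta),\qquad\limsup_nb_n(\delta)\le\beta_\s(2\delta).
\end{equation}
By Proposition \ref{Pup} and Fatou's lemma, $\beta_\s(\delta)\le\rho$ outside an event of probability $C\delta^2\rho^{-6}$.

So far we have only used that $\s$ is a geodesic space, and subsequential convergence would suffice. In particular $\beta_\s(\delta)\to0$ almost surely, and \eqref{ob} and \eqref{lim} give
$\lim_{\delta\to0}\limsup_nn^{-1/4}\omega_n(\delta n^{1/4})=0$. This implies \cite[Lemma 1]{Mi08}, from which it is deduced there that $\s$ is a sphere. We may therefore use Lemma \ref{metric}(ii).

Suppose that the integral converges, so that $\sum_i\varphi(2^{-i})^{-6}<\infty$. By the Borel--Cantelli lemma, for every $\eps>0$ we eventually have $\omega_\s(2^{-i})\le\eps2^{-i/3}\varphi(2^{-i})$. Monotonicity of $\omega_\s$ and $\varphi$ shows that the $\limsup$ is $0$.

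For the lower bounds, let $\rho_i=2^{-i}$ and $0<\delta_i\le\rho_i^2$, and let $\mathcal I$ be a finite set of integers, all at least some large $i_0$. Apply Proposition \ref{Plow} to the pairs $(\lfloor\delta_in^{1/4}\rfloor,\lfloor\rho_in^{1/4}\rfloor)$, $i\in\mathcal I$, and let $n\to\infty$. With probability at least
\begin{equation}\label{prob}
\Big(1+C\rho_{i_0}^4+C\Big/\sum_{i\in\mathcal I}\delta_i^2\rho_i^{-6}\Big)^{-1},
\end{equation}
some $i\in\mathcal I$ satisfies $\limsup_nb_n(2\delta_i)\ge\rho_i-\delta_i$. By \eqref{lim} and Lemma \ref{metric}(ii), this implies $\omega_\s(16\delta_i)\ge\rho_i/2$.

First take $\delta_i=\rho_i^{3-\eps}$ and $\mathcal I=\{i\}$, with $i_0=i$. The failure probabilities are summable in $i$, so $\limsup_{\delta\to0}\log\omega_\s(\delta)/\log\delta\le1/(3-\eps)$. The convergent case with $\varphi(\delta)=\delta^{-\eps}$ gives the opposite bound. This proves the first assertion.

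Now suppose that the integral diverges. Fix $\lambda\ge1$ and put $\psi_i=(\lambda\varphi(16^{-i}))^{-3}$ and $\delta_i=\rho_i^3\psi_i$. Then $\sum_i\psi_i^2=\infty$, and this remains true if we keep only the indices with $\psi_i\ge2^{-i}$. For these indices $\delta_i\ge16^{-i}$. Let $\mathcal I$ increase to the set of such indices beyond $i_0$, and then let $i_0\to\infty$. By \eqref{prob}, almost surely infinitely many $i$ satisfy
$$\omega_\s(16\delta_i)\ge\frac{\rho_i}2=\frac\lambda2\,\delta_i^{1/3}\varphi(16^{-i})\ge\frac\lambda2\,\delta_i^{1/3}\varphi(16\delta_i).$$
Since $\lambda$ is arbitrary, the $\limsup$ is infinite. \cq

\section{Proof of Theorem \ref{T3}}

We follow the plan used for Theorem \ref{T1}, with volumes in place of diameters. The first step is a tail bound for the hull of a typical vertex. Leh\'ericy \cite{Le} obtains such a bound, with exponent $3/2-\delta$ in place of $3/2$, by comparing with the infinite quadrangulation. We make a similar comparison, but with a Boltzmann map.

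\begin{lmm}\label{hull}
Let $x$ be a uniform vertex of $\bq_n$ and let $\ell,m\ge1$ be integers. The probability that some component of $\bq_n\setminus B(x,\ell)$ contains at least $n/2$ vertices and misses at least $m$ vertices is at most $C\ell^6m^{-3/2}$.
\end{lmm}

\proof We may assume that $m/\ell^4$ is large. Here holes are taken with respect to $x$. Let $\mathcal X$ be the set of possible exteriors of holes of level $\ell$, pointed at $x$ and rooted on the distinguished face, that have at least $m$ vertices off this face. For $E\in\mathcal X$, let $2p$ be the degree of this face and $|E|$ the number of other faces. Put
$$\Sigma=\sum_{E\in\mathcal X}12^{-|E|}\binom{2p}p2^p .$$

The number of forests with $p$ labeled trees and $k$ edges is $3^k\frac p{2k+p}\binom{2k+p}k\le C12^k2^pp(k+p)^{-3/2}$. So if $k+p+1\ge n/2$, there are at most $C12^k\binom{2p}p2^ppn^{-5/2}$ quadrangulations with a boundary having these parameters. Moving the root from the boundary of the hole to an arbitrary oriented edge multiplies counts by $4n/(2p)$. There are of order $12^nn^{-3/2}$ rooted pointed quadrangulations, so the probability to be estimated is at most $C\Sigma$.

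To bound $\Sigma$, we fill exteriors with holes of arbitrary size. For $\rho>2\ell$, let $M_\rho$ be the sum of $12^{-|\bt|}$ over trees with minimal label $1$ and root label at least $\rho$, such that in the associated map the hole of level $\ell$ containing the root of $\bt$ misses at least $m$ vertices.

Fill $E\in\mathcal X$ with a pointed map $(H,o)$, weighted by $12^{-k}$ if it has $k$ inner faces. The total weight is $\binom{2p}p2^p$, and after normalization the $p$ trees are independent with law $P_0$. If one of them reaches label $-\rho-2p$, then $d_H(o,\partial H)\ge\rho$. This has probability $1-f(\rho+2p)^p\sim2p\rho^{-2}$ as $\rho\to\infty$. Forget the root on $\partial H$, which divides counts by $2p$, and root the tree encoding $(\bq,x)$ at one of the corners of $o$. By Fatou's lemma,
\begin{equation}\label{sigma}
\Sigma\le\liminf_{\rho\to\infty}\rho^2M_\rho .
\end{equation}

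For a labeled tree, let $W_j$ be the number of vertices whose ancestral line, endpoints included, contains a label at most $j$. By \eqref{nb}, a tree counted in $M_\rho$ has $W_j\ge m-1$ for every $j\in[\ell+1,2\ell]$. Set $h=2\ell$ and shift the labels by $h-j$. The minimal label records $j$, so
\begin{equation}\label{shift}
\ell M_\rho\le2\sum_{J\ge\rho}P_J(\bt>0,\ W_h\ge m-1).
\end{equation}

Let $\Phi_J(s)=E_J[s^{W_h};\bt>0]$ for $0<s\le1$, and let $y(s)=\Phi_h(s)=E_h[s^{|\bt|+1};\bt>0]$. For $J>h$, the sequence $\Phi_J(s)$ satisfies \eqref{rec} and tends to $1$ as $J\to\infty$. The same holds for $\Psi_J(y(s))$, where
$$\Psi_J(y)=f\big(J-h+f^{-1}(y)\big),$$
and the two sequences agree at $J=h$. Their difference $\Delta_J$ satisfies $\Delta_J=\frac13\Phi_J\Psi_J(\Delta_{J-1}+\Delta_J+\Delta_{J+1})$ with $0<\Phi_J\Psi_J<1$. By the maximum principle, $\Phi_J(s)=\Psi_J(y(s))$.

Take $s=1-1/m$. By \eqref{size} and Lemma \ref{local},
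$$0\le y(1)-y(s^2)\le Ch^2/m,\qquad0\le y(1)-2y(s)+y(s^2)\le Ch^4m^{-3/2}.$$
Since $m/h^4$ is large, $f^{-1}$ maps $[y(s^2),y(1)]$ into $[h/2,h]$. On the former interval, for $J\ge2h$, we have $|\Psi_J'|\le Ch^3J^{-3}$ and $|\Psi_J''|\le Ch^5J^{-3}$. Taylor's formula gives
\begin{align*}
\tfrac14P_J(\bt>0,\ W_h\ge m-1)&\le E_J[(1-s^{W_h})^2;\bt>0]=\Phi_J(1)-2\Phi_J(s)+\Phi_J(s^2)\\
&\le CJ^{-3}\big(h^7m^{-3/2}+h^9m^{-2}\big)\le CJ^{-3}\ell^7m^{-3/2}.
\end{align*}
With \eqref{sigma} and \eqref{shift}, this yields $\Sigma\le C\ell^6m^{-3/2}$. \cq

\begin{prp}\label{Pvol}
Let $1\le m\le n$ and $\ell\ge1$ be integers. Call a vertex $x$ \emph{splitting} if every component of $\bq_n\setminus B(x,\ell)$ misses at least $m$ vertices. The probability that a splitting vertex exists is at most
$Cn\ell^2m^{-3/2}+C(\ell^4/n)^{1/5}$.
\end{prp}

\proof We may assume that $n/\ell^4$ and $m/\ell^4$ are large. Put $\ell_1=(A+6)\ell$. Let $G$ be the event that the complement of every ball of radius $\ell_1$ has a component with at least $n/2$ vertices.

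We first bound $\PP(G^c)$. If $G$ fails and $\beta_n(\ell_1)<r$, where $r\ge\ell_1$, then some ball of radius $r$ has at least $n/2$ vertices. In that case at least $n/2$ vertices $x$ satisfy $|B(x,2r)|\ge n/2$. For uniform $x$, \eqref{range} shows that the root edge lies in $B(x,2r)$ with probability at most $Cr^4/n$, so $\EE|B(x,2r)|\le Cr^4$. Taking $r=\lceil(n\ell)^{1/5}\rceil$ and using Proposition \ref{Pup}, we get
$$\PP(G^c)\le Cr^4/n+Cn\ell^2r^{-6}\le C(\ell^4/n)^{1/5}.$$

Let $x_*$ be the root vertex, and let $\kappa-\ell$ be its distance to the nearest splitting vertex. Suppose that $\kappa<\infty$. Replace a hole of level $\kappa$ by another with the same size and perimeter. For $d(x_*,x)\le\kappa-\ell$, this changes neither $B(x,\ell)$ nor the numbers of vertices in the components of its complement. So it does not change $\kappa$. Given $\kappa$, the part of the map outside the holes of level $\kappa$, and their sizes and perimeters, these holes are therefore independent and uniform. Using only this information, choose a splitting vertex $x$ at distance $\kappa-\ell$ from $x_*$.

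At least $m$ vertices are not connected to $x_*$ in $\bq_n\setminus B(x,\ell)$. By Lemma \ref{behind}, each of them lies in $B(x,3\ell)$ or in a hole $H$ of level $\kappa$ with $N(H)\subset B(x,3\ell)$. So either $|B(x,3\ell+1)|\ge m/2$, or the trees encoding these holes have at least $m/4$ vertices in total. In the second case $\sum_\tau\min(|\tau|+1,\ell^4)\ge\ell^4$. By Markov's inequality, with conditional probability at least $4/5$, the trees that satisfy Lemma \ref{intree}(a) carry half of this sum.

In both cases, with conditional probability at least $4/5$, there are at least $\ell^4/4$ vertices $x'$ within distance $(A+5)\ell$ of $x$. Each has $B(x',\ell_1)\supset B(x,\ell)$, so on $G$ it satisfies the event of Lemma \ref{hull} with radius $\ell_1$. Consequently
$$\tfrac14\ell^4\big(\tfrac45\PP(\kappa<\infty)-\PP(G^c)\big)\le Cn\ell^6m^{-3/2}.$$
\cq

We can now prove the theorem. Let $V_n(\ell)$ be the largest number of faces on the smaller side of a simple cycle of length at most $\ell$. If both sides of such a cycle have at least $m$ faces, then by Euler's formula both closed sides have at least $m$ vertices, so any vertex of the cycle is splitting. Hence Proposition \ref{Pvol} bounds $\PP(V_n(\ell)\ge m)$.

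Fix $\eps>0$, and choose $a>0$ so that the terms $C(2^{4j}/n)^{1/5}$ with $2^j\le an^{1/4}$ sum to at most $\eps$. For larger $j$ we use $V_n(2^j)\le n$. Let $2\le\ell\le n^{1/4}$. If $\lambda$ is large enough in terms of $a$, a union bound shows that each of the following events has probability at least $1-\eps-C\lambda^{-3/2}$:
\begin{align}
V_n(2^j)&\le\lambda n^{2/3}\ell^{1/3}2^j&&\text{for all $j$ with }2^j\le2\ell,\label{e1}\\
V_n(2^j)&\le\lambda(n\log n)^{2/3}2^{4j/3}&&\text{for all }j.\label{e2}
\end{align}

Let $F$ be a set of at most $n/2$ faces. The graph $\partial F$ has even degrees, so it is an edge-disjoint union of simple cycles $\gamma_i$. The symmetric difference of their smaller sides has boundary $\partial F$, so it is $F$ or its complement. Thus
$$|F|\le\sum_iV_n(|\gamma_i|),\qquad\sum_i|\gamma_i|=|\partial F| .$$
On \eqref{e1}, this gives $|F|\le2\lambda n^{2/3}\ell^{1/3}|\partial F|$ whenever $|\partial F|\le\ell$, which bounds $I_n(\ell)$ from above. With $\ell=n^{1/4}$ it gives $|F|\le2\lambda n^{3/4}|\partial F|$, an inequality that is trivial when $|\partial F|>n^{1/4}$. On \eqref{e2}, it gives $|F|\le3\lambda(n\log n)^{2/3}|\partial F|^{4/3}$.

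The opposite bounds come from Proposition \ref{Plow}. Take the single pair
$$r_1=\lfloor n^{1/6}\ell^{1/3}/\lambda\rfloor,\qquad\ell_1=\lfloor\min(\ell/2,\,r_1/12)\rfloor .$$
For large $\lambda$ and $n$, with probability at least $1-C\lambda^{-4}$, there is a set $F$ with $|\partial F|\le\ell$ and $c\lambda^{-4}n^{2/3}\ell^{4/3}\le|F|\le n/2$. This bounds $I_n(\ell)$ from below. With $\ell=n^{1/4}$, it bounds $\min|\partial F|/|F|$ from above by $C\lambda^4n^{-3/4}$. Finally, the family \eqref{family} gives, with probability at least $1-C\lambda^{-6}-o(1)$, a set with $|\partial F|^{4/3}/|F|\le C\lambda^4(n\log n)^{-2/3}$. \cq

\end{document}
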